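\documentclass[reqno]{amsart}

\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem*{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Tt}{\mathcal{T}}
\newcommand{\Qq}{\mathcal{Q}}
\newcommand{\Gg}{\mathcal{G}}

\numberwithin{equation}{section}

\begin{document}

\title[Common tiles for families of lattices]{Steinhaus Tilings and Common Tiles for Full-Dimensional Families of Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We study how large a family of lattices can be if one measurable set is a fundamental domain for all of its members. For rotated copies of a fixed lattice, which is the setting of Steinhaus's tiling problem, such sets had been constructed for finite families. We prove that for every lattice in $\R^d$, $d\ge2$, there is an open set that tiles with a compact family of its rotations of full Hausdorff dimension in $\SO(d)$. More generally, every Borel subset of $\SL_d(\R)$ of positive $s$-dimensional measure contains a compact set whose lattices share an open tile and which has positive Hausdorff $h$-measure, for any given gauge with $h(r)/r^s\to\infty$. In the space of all unimodular lattices this condition on the gauge is also necessary. A set that tiles with a full-dimensional family of rotations of $\Z^d$ cannot have exponentially decaying tails.
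\end{abstract}

\section{Introduction and Main Results}

A \emph{unimodular lattice} in $\R^d$ is a group $\Lambda=g\Z^d$ with $g\in\SL_d(\R)$. Its \emph{dual} is $\Lambda^*=g^{-T}\Z^d$, where $g^{-T}$ is the transpose of $g^{-1}$. A measurable set $S\subset\R^d$ \emph{tiles} with $\Lambda$ if
\begin{equation}\label{tile.def}
\sum_{\lambda\in\Lambda}\mathbf 1_S(x-\lambda)=1\quad\text{for almost all } x\in\R^d .
\end{equation}
Writing $|S|$ for Lebesgue measure, we call $S$ an \emph{open tile} for $\Lambda$ if $S$ is open and
\begin{equation}\label{open.def}
|S|=1\quad\text{and}\quad (S-S)\cap\Lambda=\{0\}.
\end{equation}
An open tile meets every translate $\Lambda+x$ in at most one point. It meets $\Lambda+x$ in exactly one point for all $x$ in an open set of full measure, so it satisfies \eqref{tile.def}. The object of this paper is the set
\begin{equation}\label{T.def}
\Tt(S):=\{g\in\SL_d(\R)\mid S\text{ tiles with } g\Z^d\}.
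\end{equation}

The standard example in which $\Tt(S)$ is infinite is the unit cube. It tiles with $g\Z^d$ for every triangular $g$ with ones on the diagonal. These lattices are very special, since they all share a nonzero dual vector, and they form a family of dimension $d(d-1)/2$ in a space of dimension $d^2-1$.

Rotations behave quite differently. Steinhaus asked for a planar set that meets every rotated and translated copy of $\Z^2$ in exactly one point \cite{Sie59}. Jackson and Mauldin \cite{JM02} constructed such a set with the axiom of choice. In the measurable form of the problem one asks that $\Tt(S)\supset\SO(d)$. Croft \cite{Cro82} and Beck \cite{Bec89} ruled out bounded planar sets, and Kolountzakis and Wolff \cite{KW99} proved the following.

\begin{thm}[Kolountzakis--Wolff]
If $d\ge3$, no measurable set tiles with $\rho\Z^d$ for all $\rho\in\SO(d)$. If $d=2$, every such set $S$ satisfies $\int_S|x|^\alpha\,dx=\infty$ for all $\alpha>46/27$.
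\end{thm}

The positive results concern finitely many lattices. The one closest to this paper is in \cite{Kol97}.

\begin{thm}[Kolountzakis]
Let $\Lambda_1,\dots,\Lambda_n$ be unimodular lattices in $\R^d$ such that the sum $\Lambda_1^*+\dots+\Lambda_n^*$ is direct. Then some measurable set tiles with all of them.
\end{thm}

For two lattices, Han and Wang \cite{HW01} removed the hypothesis on the duals, and Grepstad and Kolountzakis \cite{GK25} showed that the tile can be taken bounded.

Kolountzakis's theorem does not extend to countable families. Indeed, $\Tt(S)$ is always closed (Proposition \ref{fourier.prop}). A random sequence of rotations of $\Z^3$ is almost surely dense and has independent duals, so a common tile for it would contradict the theorem of Kolountzakis and Wolff. This leaves a wide gap between finite families and the whole rotation group. Can a measurable set tile with infinitely many rotations of a lattice, and if so, how large can the family be? To our knowledge, no infinite example was known.

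\subsection{Common tiles for large families}
We measure size by Hausdorff measures, using the Euclidean metric on matrices. A \emph{gauge} is a nondecreasing function $h:(0,\infty)\to(0,\infty)$ with $h(0+)=0$. The associated Hausdorff measure is written $\Hh^h$, or $\Hh^s$ when $h(r)=r^s$. Our first result says that the family of rotations can have the largest possible dimension.

\begin{theorem}\label{rot.tm}
Let $d\ge2$, let $m=d(d-1)/2$, and let $\Lambda$ be a unimodular lattice in $\R^d$. Let $\epsilon>0$, and let $h$ be a gauge with $h(r)/r^m\to\infty$ as $r\to0$. Then there are an open set $S\subset\R^d$ and a compact set $\Theta\subset\SO(d)$ such that
\begin{enumerate}
\item $S$ is an open tile for $\rho\Lambda$ for every $\rho\in\Theta$;
\item $\Hh^h(\Theta\cap B)>0$ for every open ball $B\subset\SO(d)$ of radius $\epsilon$.
\end{enumerate}
In particular, $\Theta$ can be chosen $\epsilon$-dense and of Hausdorff dimension $m=\dim\SO(d)$.
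\end{theorem}

\begin{remark}\leavevmode
\begin{enumerate}
\item[(i)] For $d\ge3$ and $\Lambda=\Z^d$, the theorem of Kolountzakis and Wolff shows that $\Theta$ cannot be dense. Thus their obstruction disappears when the full group is replaced by a suitable subset of the same dimension.
\item[(ii)] Theorem \ref{rot.tm} does not decide the measurable Steinhaus problem in the plane, in which all rotations are required. We make no claim that $\Theta$ has positive Haar measure.
\item[(iii)] By \eqref{tile.def}, the exponentials with frequencies in $\rho\Lambda^*$ form an orthonormal basis of $L^2(S)$ for every $\rho\in\Theta$. Hence the single window $\mathbf 1_S$ generates a Gabor orthonormal basis of $L^2(\R^d)$ over $\rho\Lambda\times\rho'\Lambda^*$ for all $\rho,\rho'\in\Theta$. This use of common tiles comes from \cite{HW01}.
\end{enumerate}
\end{remark}

The phenomenon is not peculiar to rotations. Any Borel family of lattices can be thinned, at an arbitrarily small cost in gauge, to a family with a common tile. No arithmetic hypothesis is needed.

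\begin{theorem}\label{general.tm}
Let $E\subset\SL_d(\R)$ be a Borel set.
\begin{enumerate}
\item Suppose that $s>0$ and $\Hh^s(E)>0$, and let $h$ be a gauge with $h(r)/r^s\to\infty$ as $r\to0$. Then there is a compact set $\Theta\subset E$ with $\Hh^h(\Theta)>0$ such that the lattices $g\Z^d$, $g\in\Theta$, have a common open tile.
\item If $E$ is uncountable, there is a nonempty perfect set $\Theta\subset E$ such that the lattices $g\Z^d$, $g\in\Theta$, have a common open tile.
\end{enumerate}
\end{theorem}

\subsection{Optimality of the results}
The loss in gauge in Theorem \ref{general.tm} cannot be avoided. In the space of all unimodular lattices we obtain an exact answer.

\begin{theorem}\label{sharp.tm}
Let $d\ge2$. For every measurable $S\subset\R^d$, the set $\Tt(S)$ has Haar measure zero in $\SL_d(\R)$. Moreover, for a gauge $h$ the following are equivalent:
\begin{enumerate}
\item there is a measurable set $S$ with $\Hh^h(\Tt(S))>0$;
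\item there is an open set $S$ with $\Hh^h(\Tt(S))>0$;
\item $h(r)/r^{d^2-1}\to\infty$ as $r\to0$.
\end{enumerate}
\end{theorem}

The tiles that we construct are unbounded. For rotations of the integer lattice this is forced, as is a restriction on their decay.

\begin{theorem}\label{decay.tm}
Let $d\ge2$, and let $S\subset\R^d$ be measurable with $\int_Se^{c|x|}\,dx<\infty$ for some $c>0$. Then $\Tt(S)\cap\SO(d)$ has Hausdorff dimension at most $d(d-1)/2-1$. If $d=2$, it is finite.
\end{theorem}

\begin{remark}\leavevmode
\begin{enumerate}
\item[(i)] The idea of building a common tile by sending small cubes far away, so that they land in the uncovered part of every torus, is due to Kolountzakis \cite{Kol97}. There the lattices are fixed first and the positions of the cubes are found by Kronecker's theorem.
\item[(ii)] We choose the positions at random and then keep only the lattices for which every new cube lands in a free place. The proportion of lattices kept at one step is tiny. The essential point is that it is bounded below independently of the scale on which we ask the survivors to be evenly spread, so the loss can be postponed to scales where the gauge absorbs it.
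\item[(iii)] Two classical devices are also used. Lemma \ref{equi.lem} is a variant of Wiener's theorem on the Fourier transforms of continuous measures. The redistribution of mass in Proposition \ref{main.prop} is of the kind used in metric number theory; see, e.g., \cite{Egg52}.
\end{enumerate}
\end{remark}

\section{Proofs}

\subsection{Proof of Theorem \ref{rot.tm}}
We work with an abstract family of lattices. Throughout this subsection, $\Omega$ is a compact metric space with open balls $B(\omega,r)$, $\mu$ is a Borel probability measure on $\Omega$, and $g:\Omega\to\SL_d(\R)$ is continuous. We assume that
\begin{equation}\label{noatom.eq}
\mu\{\omega\mid g(\omega)^{-T}k=v\}=0\quad\text{for all } k\in\Z^d\setminus\{0\}\text{ and } v\in\R^d .
\end{equation}
Let $\T^d=\R^d/\Z^d$, with its Haar probability measure, and put
\[
\pi_\omega:\R^d\to\T^d,\qquad \pi_\omega(x)=g(\omega)^{-1}x+\Z^d .
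\]
Since $\det g(\omega)=1$, we have $|\pi_\omega(X)|\le|X|$ for every compact $X\subset\R^d$. For nonempty $X$, the map $\pi_\omega$ is injective on $X$ if and only if $(X-X)\cap g(\omega)\Z^d=\{0\}$. For $y=(y_1,\dots,y_J)\in(\R^d)^J$ we write $\pi_\omega y=(\pi_\omega(y_1),\dots,\pi_\omega(y_J))$.

The first lemma finds points whose images are jointly well distributed as the lattice varies.

\begin{lemma}\label{equi.lem}
Let $E\subset\Omega$ be compact, let $J\ge1$, and let $\Phi$ be a continuous function on $E\times(\T^d)^J$. Let $\Qq$ be a finite family of Borel subsets of $E$, and let $\tau>0$. Then there is $y\in(\R^d)^J$ such that, for every $Q\in\Qq$,
\begin{equation}\label{equi.eq}
\Big|\int_Q\Phi(\omega,\pi_\omega y)\,d\mu(\omega)-\int_Q\int_{(\T^d)^J}\Phi(\omega,u)\,du\,d\mu(\omega)\Big|<\tau .
\end{equation}
\end{lemma}

\begin{proof}
Denote the difference in \eqref{equi.eq} by $L_Q(\Phi,y)$. It is linear in $\Phi$, and $|L_Q(\Phi,y)|\le2\|\Phi\|_\infty$. Let the $dJ$ coordinates of $y$ be independent centered Gaussian variables of variance $R^2$. Since $\Qq$ is finite, it suffices to prove for each $Q$ that
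\begin{equation}\label{equi.eq2}
\mathbb E\,|L_Q(\Phi,y)|\to0\quad\text{as } R\to\infty .
\end{equation}
By the Stone--Weierstrass theorem and the bound on $L_Q$, it is enough to consider
\[
\Phi(\omega,u)=a(\omega)\exp\Big(2\pi i\sum_{j=1}^Jk_j\cdot u_j\Big),
\]
where $a$ is continuous and $k_j\in\Z^d$.

If all $k_j$ vanish, then $L_Q(\Phi,y)=0$. Otherwise the second integral in \eqref{equi.eq} is zero. Put $v_j(\omega)=g(\omega)^{-T}k_j$. Then
\[
L_Q(\Phi,y)=\int_Qa(\omega)\exp\Big(2\pi i\sum_{j=1}^Jv_j(\omega)\cdot y_j\Big)\,d\mu(\omega),
\]
and therefore
\[
\mathbb E\,|L_Q(\Phi,y)|^2\le\|a\|_\infty^2\iint\exp\Big(-2\pi^2R^2\sum_{j=1}^J|v_j(\omega)-v_j(\omega')|^2\Big)\,d\mu(\omega)\,d\mu(\omega').
\]
Choose $j$ with $k_j\ne0$. By \eqref{noatom.eq} and Fubini's theorem, $v_j(\omega)\ne v_j(\omega')$ for $\mu\times\mu$-almost all pairs. Dominated convergence now gives \eqref{equi.eq2}.
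\end{proof}

Call a pair $(P,E)$ \emph{admissible} if
\begin{itemize}
\item $P\subset\R^d$ is a finite, possibly empty, union of disjoint closed cubes with $|P|<1$;
\item $E\subset\Omega$ is compact, and $\pi_\omega$ is injective on $P$ for every $\omega\in E$.
\end{itemize}
The next lemma fills a fixed fraction of the volume that is still missing. The order of its quantifiers matters: $\kappa$ is chosen before $\Qq$.

\begin{lemma}\label{fill.lem}
For every admissible pair $(P,E)$ there is $\kappa\in(0,1)$ with the following property. For every nonempty finite family $\Qq$ of Borel subsets of $E$ of positive $\mu$-measure, there is an admissible pair $(P',E')$ with $P'\supset P$ and $E'\subset E$ such that
\begin{equation}\label{fill.eq1}
1-|P'|\le(1-2^{-d-3})(1-|P|)
\end{equation}
and
\begin{equation}\label{fill.eq2}
\mu(Q\cap E')\ge\kappa\,\mu(Q)\quad\text{for all } Q\in\Qq .
\end{equation}
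\end{lemma}

\begin{proof}
Let $\eta=1-|P|>0$ and $D=[0,\delta]^d$. Since $P$ and $g(\Omega)$ are compact, we can take $\delta>0$ so small that $\pi_\omega$ is injective on $D$ for every $\omega\in\Omega$, and
\[
|P-D|\le|P|+\eta/4,\qquad 2^d\delta^d\le\eta/4 .
\]
Here $P-D=\{p-z\mid p\in P,\ z\in D\}$. Put $J=\lfloor\eta/(2^{d+2}\delta^d)\rfloor\ge1$, so that
\begin{equation}\label{fill.pf.eq1}
2^{-d-3}\eta\le J\delta^d\le2^{-d-2}\eta .
\end{equation}
Let $\Gg$ be the set of all $(\omega,u)\in E\times(\T^d)^J$ for which the sets
\[
\pi_\omega(P),\quad u_1+\pi_\omega(D),\quad\dots,\quad u_J+\pi_\omega(D)
\]
are pairwise disjoint. As $P$ and $D$ are compact and $\pi_\omega(x)$ is continuous in $(\omega,x)$, the set $\Gg$ is open in $E\times(\T^d)^J$.

Fix $\omega\in E$ and $u_1,\dots,u_{j-1}$, where $j\le J$. The set $u_j+\pi_\omega(D)$ meets one of the sets preceding it in the list only if
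\[
u_j\in\pi_\omega(P-D)\cup\bigcup_{i<j}\big(u_i+\pi_\omega(D-D)\big).
\]
By \eqref{fill.pf.eq1}, the set on the right has measure at most
\[
|P|+\eta/4+J2^d\delta^d\le1-\eta/2 .
\]
Integrating over $u_J,\dots,u_1$ in turn gives
\begin{equation}\label{fill.pf.eq2}
|\{u\mid(\omega,u)\in\Gg\}|\ge(\eta/2)^J=:8\kappa\quad\text{for all }\omega\in E .
\end{equation}
This defines $\kappa$, without reference to $\Qq$.

Since $\Gg$ is open, there are continuous functions $\Phi_n\ge0$ increasing pointwise to $\mathbf 1_{\Gg}$. The sets $\{\omega\in E\mid\int\Phi_n(\omega,u)\,du>4\kappa\}$ are open in $E$ and increase with $n$. They cover $E$ by \eqref{fill.pf.eq2} and monotone convergence, so one of them equals $E$. Hence there is a continuous $\Phi$ with
\[
0\le\Phi\le\mathbf 1_{\Gg}\quad\text{and}\quad\int\Phi(\omega,u)\,du>4\kappa\ \text{ for all }\omega\in E .
\]

Now let $\Qq$ be given. Lemma \ref{equi.lem}, with $\tau=2\kappa\min_{Q\in\Qq}\mu(Q)$, yields $y\in(\R^d)^J$ such that
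\begin{equation}\label{fill.pf.eq3}
\int_Q\Phi(\omega,\pi_\omega y)\,d\mu(\omega)\ge2\kappa\,\mu(Q)\quad\text{for all } Q\in\Qq .
\end{equation}
Define
\[
E'=\{\omega\in E\mid\Phi(\omega,\pi_\omega y)\ge\kappa\},\qquad P'=P\cup\bigcup_{j=1}^J(y_j+D).
\]
The set $E'$ is compact. Since $\Phi\le1$, the left side of \eqref{fill.pf.eq3} is at most $\mu(Q\cap E')+\kappa\mu(Q)$. This proves \eqref{fill.eq2}, and in particular $E'\ne\emptyset$.

For $\omega\in E'$ we have $(\omega,\pi_\omega y)\in\Gg$. Thus the sets $P,y_1+D,\dots,y_J+D$ have pairwise disjoint images under $\pi_\omega$, and $\pi_\omega$ is injective on each of them. It follows that these sets are disjoint and that $\pi_\omega$ is injective on $P'$. Finally $|P'|=|P|+J\delta^d$, so \eqref{fill.pf.eq1} gives both $|P'|<1$ and \eqref{fill.eq1}.
\end{proof}

We now iterate Lemma \ref{fill.lem}, keeping track of a measure on the surviving lattices.

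\begin{proposition}\label{main.prop}
Assume \eqref{noatom.eq}. Let $\epsilon>0$, and let $\psi:(0,\infty)\to[1,\infty)$ be nonincreasing with $\psi(r)\to\infty$ as $r\to0$. Then there are an open set $S\subset\R^d$ and a Borel probability measure $\nu$ on $\Omega$ such that
\begin{enumerate}
\item $S$ is an open tile for $g(\omega)\Z^d$ for every $\omega\in\supp\nu$;
\item $\nu(B(\omega,r))\le\psi(r)\,\mu(B(\omega,2r))$ for all $\omega\in\Omega$ and $r>0$;
\item $\nu(B(\omega,\epsilon))>0$ for every $\omega\in\supp\mu$.
\end{enumerate}
\end{proposition}

\begin{proof}
We construct admissible pairs $(P_n,E_n)$, constants $M_n$, and probability measures $\nu_n\le M_n\mu$ carried by $E_n$. Start with
\[
P_0=\emptyset,\qquad E_0=\Omega,\qquad M_0=1,\qquad\nu_0=\mu,
\]
and set $r_{-1}=\epsilon$ and $\Qq_{-1}=\{\Omega\}$.

Suppose that stage $n$ has been reached. Let $\kappa_n$ be the constant of Lemma \ref{fill.lem} for $(P_n,E_n)$, and put $M_{n+1}=M_n/\kappa_n$. Choose $r_n$ with
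\begin{equation}\label{main.pf.eq1}
0<r_n\le r_{n-1}/3\quad\text{and}\quad\psi(r_n)\ge M_{n+1}.
\end{equation}
Let $\Qq_n$ be a finite partition of $E_n$ into Borel sets of diameter at most $r_n$, each contained in a member of $\Qq_{n-1}$. Let $\Qq_n^+$ consist of the members of positive $\mu$-measure. This family is nonempty and carries all the mass of $\nu_n$. Apply Lemma \ref{fill.lem} to $\Qq_n^+$ to obtain $(P_{n+1},E_{n+1})$, and define
\[
\nu_{n+1}=\sum_{Q\in\Qq_n^+}\frac{\nu_n(Q)}{\mu(Q\cap E_{n+1})}\;\mu|_{Q\cap E_{n+1}} .
\]
This is a probability measure carried by $E_{n+1}$, and $\nu_{n+1}\le M_{n+1}\mu$ by \eqref{fill.eq2}. This completes stage $n+1$.

By construction, $\nu_{l+1}$ and $\nu_l$ agree on the members of $\Qq_l$. If $Q\in\Qq_n$ and $l\ge n$, then $Q\cap E_l$ is a union of members of $\Qq_l$. Consequently
\begin{equation}\label{main.pf.eq2}
\nu_l(Q)=\nu_n(Q)\quad\text{for all } Q\in\Qq_n\text{ and } l\ge n .
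\end{equation}

Let $\nu$ be the weak-$*$ limit of a subsequence of $(\nu_l)$. Let $S$ be the union of the interiors of all the cubes that make up the sets $P_n$. By \eqref{fill.eq1}, $|P_n|\to1$, and hence $|S|=1$. The sets $E_n$ are closed and decreasing, so $\supp\nu\subset\bigcap_nE_n$. For $\omega$ in this intersection, $\pi_\omega$ is injective on every $P_n$. Since the $P_n$ increase, it is injective on $S$. This proves (1).

To prove (2), let $n\ge0$ be the least integer with $r_n\le r$. Then $M_n\le\psi(r)$. This is clear for $n=0$, and for $n\ge1$ it follows from $r<r_{n-1}$ and \eqref{main.pf.eq1}. Every member of $\Qq_n$ that meets $B(\omega,r)$ lies in $B(\omega,2r)$. So by \eqref{main.pf.eq2}, for $l\ge n$,
\[
\nu_l(B(\omega,r))\le\sum_{Q\in\Qq_n,\ Q\cap B(\omega,r)\ne\emptyset}\nu_n(Q)\le M_n\,\mu(B(\omega,2r))\le\psi(r)\,\mu(B(\omega,2r)).
\]
As $B(\omega,r)$ is open, this bound passes to the weak-$*$ limit.

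To prove (3), let $\omega\in\supp\mu$. The ball $B(\omega,\epsilon/3)$ has positive $\mu$-measure, so it meets some $Q\in\Qq_0^+$. Since $r_0\le\epsilon/3$, the closure $\overline Q$ lies in $B(\omega,\epsilon)$. By \eqref{main.pf.eq2}, $\nu_l(\overline Q)\ge\mu(Q)$ for all $l$. As $\overline Q$ is closed, $\nu(\overline Q)\ge\mu(Q)>0$.
\end{proof}

The passage to Hausdorff measures is the usual mass distribution argument. It does not use \eqref{noatom.eq}.

\begin{lemma}\label{mass.lem}
Suppose that $s>0$ and $\mu(B(\omega,r))\le C_1r^s$ for all $\omega$ and $r$. Let $h$ be a gauge with $h(r)/r^s\to\infty$ as $r\to0$, and put
\begin{equation}\label{psi.def}
\psi(r)=\max\Big\{1,\ \inf_{0<t\le r}h(t)t^{-s}\Big\}.
\end{equation}
Then $\psi$ is nonincreasing and tends to infinity as $r\to0$. If a Borel probability measure $\nu$ satisfies
\begin{equation}\label{mass.eq}
\nu(B(\omega,r))\le C_2\,\psi(r)\,\mu(B(\omega,2r))\quad\text{for all }\omega\in\supp\nu\text{ and } r>0,
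\end{equation}
then $\Hh^h(X)>0$ for every Borel set $X\subset\supp\nu$ with $\nu(X)>0$.
\end{lemma}

\begin{proof}
The claims about $\psi$ are immediate. For all small $r$ we have $\psi(2r)\le\psi(r)\le h(r)r^{-s}$. A set $U$ of diameter at most $r$ that contains a point $\omega\in\supp\nu$ lies in $B(\omega,2r)$. Hence, for small $r$, its outer $\nu$-measure is at most
\[
C_1C_2\,\psi(2r)(4r)^s\le4^sC_1C_2\,h(r).
\]
Summing over a fine cover of $X$ gives $\Hh^h(X)\ge\nu(X)/(4^sC_1C_2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rot.tm}]
Write $\Lambda=g_0\Z^d$. Take $\Omega=\SO(d)$, let $\mu$ be its Haar probability measure, and let $g(\rho)=\rho g_0$. For $k\ne0$, the vector $g(\rho)^{-T}k=\rho\,g_0^{-T}k$ is uniformly distributed on a sphere of dimension $d-1\ge1$. Thus \eqref{noatom.eq} holds. Also $\mu(B(\rho,r))\le C_1r^m$.

Apply Proposition \ref{main.prop} with the function \eqref{psi.def} for $s=m$, and put $\Theta=\supp\nu$. Assertion (1) is part (1) of the proposition. Assertion (2) follows from parts (2) and (3) together with Lemma \ref{mass.lem}. For the last sentence of the theorem, take $h(r)=r^m\log(1/r)$ for small $r$. Then $\Hh^h(\Theta)>0$ forces $\Hh^t(\Theta)=\infty$ for every $t<m$.
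\end{proof}

\subsection{Proof of Theorem \ref{general.tm}}
We first remove the hypothesis \eqref{noatom.eq}. When it fails, a part of the family with positive measure shares a dual vector, and the dimension can be lowered by one.

\begin{proposition}\label{reduce.prop}
Let $\Omega$ be a compact metric space, $\mu$ a Borel probability measure on $\Omega$, and $g:\Omega\to\SL_d(\R)$ a continuous map. Let $\psi$ be as in Proposition \ref{main.prop}. Then there are an open set $S\subset\R^d$, a Borel probability measure $\nu$ on $\Omega$, and a constant $C_2$ such that \eqref{mass.eq} holds and $S$ is an open tile for $g(\omega)\Z^d$ for every $\omega\in\supp\nu$.
\end{proposition}

\begin{proof}
We use induction on $d$. For $d=1$, take $S=(0,1)$ and $\nu=\mu$.

Let $d\ge2$. If \eqref{noatom.eq} holds, apply Proposition \ref{main.prop}. Otherwise there are $k\in\Z^d\setminus\{0\}$ and $v\in\R^d$ such that the compact set
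\[
\Omega'=\{\omega\mid g(\omega)^Tv=k\}
\]
has positive measure. Necessarily $v\ne0$. Dividing $k$ and $v$ by the same integer, we may assume that $k$ is primitive. Choose $U\in\SL_d(\Z)$ with $U^Tk=e_1$, and $A\in\SL_d(\R)$ with $A^Te_1=v$. For $\omega\in\Omega'$ we have $(Ag(\omega)U)^Te_1=e_1$, and hence
\[
Ag(\omega)U=\begin{pmatrix}1&0\\ b(\omega)&a(\omega)\end{pmatrix}
\]
with a continuous map $a:\Omega'\to\SL_{d-1}(\R)$.

Apply the induction hypothesis to $\Omega'$, the measure $\mu|_{\Omega'}/\mu(\Omega')$, and the map $a$. We obtain an open set $S'\subset\R^{d-1}$ and a measure $\nu$ on $\Omega'$. Regarded as a measure on $\Omega$, it satisfies \eqref{mass.eq}, with the constant multiplied by $1/\mu(\Omega')$.

The set $S''=(0,1)\times S'$ is open and has measure one. Let $\omega\in\supp\nu$. A vector of $Ag(\omega)U\Z^d$ has the form
\[
\big(n_1,\ n_1b(\omega)+a(\omega)n'\big),\qquad n_1\in\Z,\ n'\in\Z^{d-1}.
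\]
If it lies in $S''-S''$, then $|n_1|<1$, so $n_1=0$. Then $a(\omega)n'\in S'-S'$, so $n'=0$. Thus $S''$ is an open tile for $Ag(\omega)U\Z^d=Ag(\omega)\Z^d$, and $S=A^{-1}S''$ is an open tile for $g(\omega)\Z^d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general.tm}]
(1) We use Frostman's lemma \cite[Theorem 8.8]{Mat95}: a Borel subset of a Euclidean space with positive $\Hh^s$-measure contains the compact support of a probability measure $\mu$ satisfying $\mu(B(\omega,r))\le C_1r^s$ for all $\omega$ and $r$. Take such a measure for $E$. Let $\Omega=\supp\mu$, and let $g$ be the inclusion of $\Omega$ in $\SL_d(\R)$. Apply Proposition \ref{reduce.prop} with the function \eqref{psi.def}, and put $\Theta=\supp\nu$. By Lemma \ref{mass.lem}, $\Hh^h(\Theta)>0$.

(2) An uncountable Borel set contains a Cantor set $\Omega$, which carries a non-atomic probability measure $\mu$. By compactness,
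\[
\beta(r):=\sup_{\omega\in\Omega}\mu(B(\omega,2r))\to0\quad\text{as } r\to0 .
\]
Apply Proposition \ref{reduce.prop} with $\psi=\beta^{-1/2}$. Then $\nu(B(\omega,r))\le C_2\beta(r)^{1/2}$ for $\omega\in\supp\nu$. So $\nu$ has no atoms, and $\Theta=\supp\nu$ is perfect.
\end{proof}

\subsection{Proof of Theorem \ref{sharp.tm}}
We need the Fourier description of lattice tilings. We write $\widehat f(\xi)=\int f(x)e^{-2\pi ix\cdot\xi}\,dx$.

\begin{proposition}\label{fourier.prop}
A measurable set $S$ tiles with a unimodular lattice $\Lambda$ if and only if $|S|=1$ and $\widehat{\mathbf 1_S}$ vanishes on $\Lambda^*\setminus\{0\}$. In particular, $\Tt(S)$ is closed.
\end{proposition}

\begin{proof}
The integral of the sum in \eqref{tile.def} over $\R^d/\Lambda$ equals $|S|$. When this is finite, the Fourier coefficients of the sum are $\widehat{\mathbf 1_S}(\xi)$, $\xi\in\Lambda^*$. Closedness follows from the continuity of $\widehat{\mathbf 1_S}$.
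\end{proof}

We also use two published results. The first is \cite[Theorem 2.2]{AM09}, and the second is from \cite{Ben85}.

\begin{thm}[Athreya--Margulis]
Let $d\ge2$, and let $\sigma$ be the invariant probability measure on the space $\SL_d(\R)/\SL_d(\Z)$ of unimodular lattices. There is a constant $C_d$ such that, for every measurable $Z\subset\R^d\setminus\{0\}$ with $0<|Z|<\infty$,
\[
\sigma\{\Lambda\mid\Lambda\cap Z=\emptyset\}\le C_d/|Z| .
\]
\end{thm}

\begin{thm}[Benedicks]
If $f\in L^1(\R^d)$ and both $\{f\ne0\}$ and $\{\widehat f\ne0\}$ have finite measure, then $f=0$ almost everywhere.
\end{thm}

\begin{proof}[Proof of Theorem \ref{sharp.tm}]
Suppose that $\Tt(S)$ has positive Haar measure. Then $|S|=1$. The automorphism $g\mapsto g^{-T}$ preserves null sets, so the lattices $g^{-T}\Z^d$, $g\in\Tt(S)$, form a set of $\sigma$-measure $c>0$. By Proposition \ref{fourier.prop}, each of them misses the open set
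\[
Z=\{\xi\ne0\mid\widehat{\mathbf 1_S}(\xi)\ne0\}.
\]
Applying the theorem of Athreya and Margulis to the bounded parts of $Z$ gives $|Z|\le C_d/c$. Thus $\mathbf 1_S$ and its Fourier transform both vanish outside sets of finite measure, which contradicts Benedicks's theorem. Hence $\Tt(S)$ is null.

Put $s=d^2-1$. Theorem \ref{general.tm} with $E=\SL_d(\R)$ shows that (3) implies (2), and (2) trivially implies (1).

Suppose that (3) fails. Then $h(r_i)\le Cr_i^s$ along a sequence $r_i\to0$. Let $S$ be measurable, let $K\subset\Tt(S)$ be compact, and let $K_r$ be the $r$-neighborhood of $K$ in $\SL_d(\R)$. By considering a maximal $(r/2)$-separated subset of $K$, we see that for small $r$ the set $K$ can be covered by at most $C_Kr^{-s}\operatorname{vol}(K_r)$ sets of diameter at most $r$. Here $\operatorname{vol}$ is Haar measure. Since $K$ is compact and null, $\operatorname{vol}(K_r)\to0$. Therefore
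\[
\Hh^h(K)\le\liminf_{i\to\infty}\,C\,C_K\operatorname{vol}(K_{r_i})=0 .
\]
The closed set $\Tt(S)$ is a countable union of compact sets, so $\Hh^h(\Tt(S))=0$. Thus (1) fails.
\end{proof}

\subsection{Proof of Theorem \ref{decay.tm}}
\begin{proof}
We may assume that $|S|=1$, since otherwise $\Tt(S)$ is empty. The decay hypothesis makes $\widehat{\mathbf 1_S}$ real analytic on $\R^d$. Hence, for each $k\in\Z^d\setminus\{0\}$, the function
\[
F_k(\rho)=\big|\widehat{\mathbf 1_S}(\rho k)\big|^2
\]
is real analytic on the connected manifold $\SO(d)$. By Proposition \ref{fourier.prop}, $\Tt(S)\cap\SO(d)$ is the common zero set of these functions.

If every $F_k$ vanished identically, then $S$ would tile with all rotations of $\Z^d$ and have finite moments of every order. This contradicts the theorem of Kolountzakis and Wolff. So $\Tt(S)\cap\SO(d)$ lies in the zero set of a real analytic function that is not identically zero. Such a zero set has Hausdorff dimension at most $\dim\SO(d)-1$; see \cite{Mit20}. On the circle $\SO(2)$ it is finite.
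\end{proof}

\begin{thebibliography}{99}

\bibitem{AM09} J.~S. Athreya and G.~A. Margulis, Logarithm laws for unipotent flows, I, \emph{J. Mod. Dyn.} \textbf{3} (2009), 359--378.

\bibitem{Bec89} J. Beck, On a lattice-point problem of H. Steinhaus, \emph{Studia Sci. Math. Hungar.} \textbf{24} (1989), 263--268.

\bibitem{Ben85} M. Benedicks, On Fourier transforms of functions supported on sets of finite Lebesgue measure, \emph{J. Math. Anal. Appl.} \textbf{106} (1985), 180--183.

\bibitem{Cro82} H.~T. Croft, Three lattice-point problems of Steinhaus, \emph{Quart. J. Math. Oxford Ser. (2)} \textbf{33} (1982), 71--83.

\bibitem{Egg52} H.~G. Eggleston, Sets of fractional dimensions which occur in some problems of number theory, \emph{Proc. London Math. Soc. (2)} \textbf{54} (1952), 42--93.

\bibitem{GK25} S. Grepstad and M.~N. Kolountzakis, Bounded common fundamental domains for two lattices, arXiv:2507.00604.

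\bibitem{HW01} D. Han and Y. Wang, Lattice tiling and the Weyl--Heisenberg frames, \emph{Geom. Funct. Anal.} \textbf{11} (2001), 742--758.

\bibitem{JM02} S. Jackson and R.~D. Mauldin, On a lattice problem of H. Steinhaus, \emph{J. Amer. Math. Soc.} \textbf{15} (2002), 817--856.

\bibitem{Kol97} M.~N. Kolountzakis, Multi-lattice tiles, \emph{Internat. Math. Res. Notices} (1997), no.~19, 937--952.

\bibitem{KW99} M.~N. Kolountzakis and T. Wolff, On the Steinhaus tiling problem, \emph{Mathematika} \textbf{46} (1999), 253--280.

\bibitem{Mat95} P. Mattila, \emph{Geometry of Sets and Measures in Euclidean Spaces}, Cambridge University Press, 1995.

\bibitem{Mit20} B.~S. Mityagin, The zero set of a real analytic function, \emph{Math. Notes} \textbf{107} (2020), 529--530.

\bibitem{Sie59} W. Sierpi\'nski, Sur un probl\`eme de H. Steinhaus concernant les ensembles de points sur le plan, \emph{Fund. Math.} \textbf{46} (1959), 191--194.

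\end{thebibliography}

\end{document}
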